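# Unipotent representations of covering groups of type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the special unipotent representations with unitary central character of all connected simple Lie groups of type A, linear or not, and prove that they are unitary. For SU(p,q) and all its covers we treat a continuous family of maximal ideals containing every unipotent ideal of Losev, Mason-Brown and Matvieievskyi. We classify the irreducible modules they annihilate, compute their associated cycles, and determine exactly which are unitary.

## 1. Results

### Previous work

Barbasch, Ma, Sun and Zhu [BMSZ] classified the special unipotent representations of the simple *linear* groups of type A and proved them unitary. Unitarity is now known for all Arthur packets of linear real groups [AIMV]. Yu [Yu] gives a geometric treatment of quasi-distinguished orbits for linear and metaplectic groups.

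Less is known for general covers, and for the larger class of unipotent ideals attached in [LMBM] to covers of nilpotent orbits.

- Losev and Yu [LY] classify Harish-Chandra modules with full support over quantizations of an orbit whose boundary has codimension at least 4. In type A this means that the columns of the partition have distinct lengths. It excludes every orbit having a nontrivial cover.
- Davis and Mason-Brown [DMB] prove unitarity for Hermitian modules with maximal, very weakly unipotent annihilator and *irreducible* associated cycle. Finite covers are allowed.
- The unitary dual is known for general linear groups [V86], the universal cover of GL(n,ℝ) [Hu], and U(n,2) [WZ]. Small genuine representations of infinitesimal character ρ/2 are studied in [Lu, Ts].

The results below assume neither linearity, nor a codimension condition, nor irreducibility of the associated cycle.

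### Notation

Let $V=V_+\oplus V_-$ with $\dim V_+=p$, $\dim V_-=q$ and $n=p+q$. Put $\mathfrak g=\mathfrak{gl}(V)=\mathfrak k\oplus\mathfrak p$ and $K=GL(V_+)\times GL(V_-)$.

For $a,b\in\mathbb R/\mathbb Z$, a *module of type $(a,b)$* is a finite-length $\mathfrak g$-module that is a sum of finite-dimensional simple $\mathfrak k$-modules with weights in
$$\left(a+\tfrac{n-1}2\right)^p\times\left(b+\tfrac{n-1}2\right)^q .$$
Every irreducible Harish-Chandra module with unitary central character of a cover of $SU(p,q)$ extends to such a module, with the identity matrix acting by any prescribed real scalar. For $pq>0$ it factors through $SU(p,q)$ exactly when $a=b$.

For $\nu\in\mathbb R$, the *segment* of length $m$ and centre $\nu$ is
$$S(m,\nu)=\left(\nu-\tfrac{m-1}2,\ \nu-\tfrac{m-3}2,\ \dots,\ \nu+\tfrac{m-1}2\right).$$
Its *class* is the coset $c\in\mathbb R/\mathbb Z$ of its entries. It is *small* if $|\nu|<\frac12$, and then it equals $c\cap(-\frac m2,\frac m2)$. A list $\mathbf S$ of segments is *nested* if, of any two members of the same class, one contains the other. Lists of small segments are nested.

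Let $\lambda$ be the concatenation of $\mathbf S$, and $J_{\mathbf S}\subset U(\mathfrak g)$ the maximal ideal of infinitesimal character $\lambda$. Let $y^c_h$ be the number of segments of class $c$ and length at least $h$. Then $y^c=(y^c_h)_{h\ge1}$ is a partition.

The special unipotent ideal attached to a partition $\check{\mathcal O}=(r_1\ge r_2\ge\cdots)$ is $J_{\mathbf S}$ for $\mathbf S=(S(r_i,0))_i$. The unipotent ideals of [LMBM] in type A are maximal, and their infinitesimal characters are concatenations of vectors $\rho_{\mathfrak{gl}_N}/f$ with $f$ a positive integer. Such a vector splits by classes into segments with centres $(j-j')/2f$, where $0\le j,j'<f$. So **every unipotent ideal comes from a list of small segments**.

Fix $(a,b)$ and a nested list $\mathbf S$. Its *core* consists of the segments of class $a$ or $b$. Call $\mathbf S$ *pairable* if the other segments can be grouped into pairs
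$$\big(S(m_i,\nu_i),\,S(m_i,\nu_i')\big),\qquad 1\le i\le k,$$
with the two classes in each pair summing to $a+b$. The grouping is then unique. A pair is *wide* if the open interval between $\nu_i$ and $\nu'_i$ meets the coset $a-\frac{m_i-1}2$.

A *signed diagram* is a Young diagram with signs alternating along rows, up to permuting rows of equal length. The *sign of a row* is that of its first box.

If $\mathbf S$ is not pairable, put $\Delta=\emptyset$. Otherwise let $\Delta$ be the set of signed diagrams $D$ such that:

- $D$ has signature $(p-\sum m_i,\ q-\sum m_i)$;
- the column lengths of $D$ are the lengths of the core segments;
- if $a\ne b$, row $h$ has $y^a_h$ plus signs and $y^b_h$ minus signs, for every $h$.

An integer $m\ge1$ is *active* for $D$ if rows $m$ and $m+1$ have the same length $\ell\geq 0$, and either $\ell=0$ or $D$ has rows of length $\ell$ of both signs.

**Theorem 1.** *Let $\mathbf S$ be a list of small segments of total length $n$.*

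1. *The irreducible modules of type $(a,b)$ annihilated by $J_{\mathbf S}$ are in bijection with $\Delta$. Write them as $\pi(D)$.*
2. *The associated cycle of $\pi(D)$ is multiplicity free. Its components are the signed diagrams whose column lengths are the lengths in $\mathbf S$, and which give $D$ on deleting the first $2\,\#\{i:m_i\ge h\}$ boxes of row $h$ for every $h$.*
3. *$\pi(D)$ is unitary if and only if, for every $m$ active for $D$, the number of wide pairs of length $m$ is even.*

For example, take $a=b=0$ and $\lambda=(\frac14,-\frac14)$. This gives a non-unitary odd principal series of $SU(1,1)$. Doubling $\lambda$ gives a unitary representation of $SU(2,2)$.

For any cover, call an irreducible Harish-Chandra module *special unipotent* if its annihilator is a special unipotent ideal.

**Theorem 2.** *Let $G$ be any connected Lie group whose Lie algebra is simple of type A. Every special unipotent representation of $G$ with unitary central character is unitary. For simply connected $G$, those attached to $\check{\mathcal O}=(r_1\ge r_2\ge\cdots)$ that do not factor through a linear group are exactly the following.*

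1. *For $\mathfrak{su}(p,q)$, $pq>0$: suppose $|y^0_h-y^{1/2}_h|\le1$ for all $h$. There are $\prod_{i\ge1}(r_{2i}-r_{2i+1}+1)$ representations of type $(0,\frac12)$ if the odd parts of $\check{\mathcal O}$ sum to $p$. There are the same number of type $(\frac12,0)$ if they sum to $q$.*
2. *For $\mathfrak{su}(p,p)$: if all parts have even multiplicity, there is one representation of each type $(a,-a)$ with $2a\ne0$.*
3. *For $\mathfrak{sl}_n(\mathbb R)$, $n\ge3$: suppose the parts of $\check{\mathcal O}$ are the nonzero numbers $(N_i\pm1)/2$ for a partition $(N_i)$ of $n$ into odd parts. There is one representation for each genuine central character, so one for $n$ odd and two for $n$ even.*

The hypothesis on the central character is automatic for finite centre, and is necessary for unitarity. Theorem 2 removes linearity from [BMSZ]. To my knowledge both theorems are new outside the cases listed above.

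The counting method comes from [BV83] and [BMSZ]. Lemma 6 uses Ginzburg's idea of obtaining characteristic cycles as limits [Gi]. Proposition 8 adapts arguments of Vogan [V84] and Wallach [Wa]. The parity condition resembles the p-adic criteria of Hazeltine–Jiang–Liu–Lo–Zhang and Atobe–Mínguez, which we do not use.

## 2. Standard facts

After subtracting a real character of $\mathfrak k$, the $\mathfrak k$-action on a module of type $(a,b)$ integrates to $K$. Equivariance and $K$-characters are understood in this twisted sense. The twist disappears on associated graded modules. It does not affect Zuckerman functors, which may be taken with respect to $[K,K]$.

In Sections 2–4, write $\mathbf S=(S(n_i,\nu_i))_{i=1}^r$ for a nested list. Let $X$ be the variety of flags $E_\bullet$ whose *blocks* $E_i/E_{i-1}$ have dimensions $n_i$, and put $d=\dim X$. Let $\mathcal O$ be the nilpotent orbit with column lengths $n_i$. The moment map $\mu:T^*X\to\overline{\mathcal O}$ is an isomorphism over $\mathcal O$.

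Let $\mathfrak q=\mathfrak l+\mathfrak u$ be the stabilizer of a flag. Let $\mathcal D_{\mathbf S}$ be the sheaf of twisted differential operators on $X$ whose delta module at that flag has sections $U(\mathfrak g)\otimes_{\mathfrak q}\mathbb C_{\nu-\rho(\mathfrak u)}$. Write $\chi(M)=\sum(-1)^iH^i(X,M)$.

The $K$-orbits $\mathcal O_D$ in $\mathcal O\cap\mathfrak p$ have dimension $d$ and are indexed by the signed diagrams $D$ of shape $\mathcal O$ and signature $(p,q)$. A row records the signs of a Jordan chain $v_1,v_2,\dots$ of $e\in\mathcal O_D$, with $ev_1=0$ and $ev_{j+1}=v_j$.

Assign the vectors of row $h$, in order, to the blocks $i$ with $n_i\ge h$. This gives the flag over $e$. It lies in a closed $K$-orbit $F_D$, which is determined by the signatures of the blocks. The conormal bundle $T^*_{F_D}X$ maps birationally onto $\overline{\mathcal O_D}$, so $F_D$ determines $D$. No other conormal variety of a $K$-orbit meets $\mu^{-1}(\mathcal O)$.

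We write AC for the $d$-dimensional part of the associated cycle, and use the following known results.

**(F1)** The map $U(\mathfrak g)\to\Gamma(X,\mathcal D_{\mathbf S})$ is onto. Its kernel is prime, with associated variety $\overline{\mathcal O}$ [BB, KP].

The orbit of the maximal ideal at $\lambda$ has as its $h$-th row the sum, over all classes, of the $h$-th largest multiplicity of an entry in that class [BV85, LMBM]. For nested $\mathbf S$ this orbit is $\mathcal O$, so the kernel is $J_{\mathbf S}$. Hence an irreducible Harish-Chandra module of infinitesimal character $\lambda$ has Gelfand–Kirillov dimension at least $d$, with equality exactly when $J_{\mathbf S}$ annihilates it.

**(F2)** If $\nu_1\le\dots\le\nu_r$, quasi-coherent $\mathcal D_{\mathbf S}$-modules have no higher cohomology [Bi, Theorem I.6.3].

**(F3)** For coherent equivariant $M$, the associated variety of each $H^i(X,M)$ lies in $\mu(\operatorname{Ch}M)$. The coefficient of $[D]$ in $\operatorname{AC}\chi(M)$ is the multiplicity of $T^*_{F_D}X$ in the characteristic cycle of $M$ [BB].

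**(F4)** On any closed $K$-stable subset of the nilpotent cone of $\mathfrak p$, a class in equivariant K-theory is determined by its $K$-character [AV]. In particular, $K$-characters determine associated cycles.

**(F5)** Weakly fair modules $A_{\mathfrak q}(\lambda)$ of $U(p,q)$ are unitary or zero [V84].

## 3. An upper bound

Let $W_L=\prod\mathfrak S_{n_i}$. Let $W_\lambda$ and $W_\Lambda$ be the stabilizers in $\mathfrak S_n$ of $\lambda$ and of $\Lambda=\lambda+\mathbb Z^n$. Write $[y]$ for the symmetric group representation attached to a partition $y$, with one row giving the trivial representation.

**Lemma 3.** *Every irreducible module $\pi$ annihilated by $J_{\mathbf S}$ is the value at $\lambda$ of a coherent family $\Theta$ on $\Lambda$ that is skew under $W_L$. If these families lie in a $W_\Lambda$-module $\mathrm{Coh}$ of coherent families, the number of such $\pi$ is at most the multiplicity of $\boxtimes_c[y^c]$ in $\mathrm{Coh}$.*

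*Proof.* Order the segments as in (F2). By (F1) and (F2), $\pi=\chi(M)$ for its localization $M$. Pull $M$ back to the full flag variety, twist by line bundles, and take Euler characteristics. This gives a coherent family, which is skew by Borel–Weil–Bott along the fibres.

Let $e_L$ be the sign idempotent of $W_L$ and $e_\lambda$ the trivial idempotent of $W_\lambda$. Then $\pi=(e_\lambda e_L\Theta)(\lambda)$, so the number of modules is at most $\dim e_\lambda e_L\mathrm{Coh}$. Since $\mathbf S$ is nested, $W_\lambda$ and $W_L$ are the row and column groups of tableaux of shapes $y^c$. So $e_\lambda e_L$ is a multiple of a Young symmetrizer, and its rank is the stated multiplicity. ∎

This proof works for any cover of any real form of $SL_n$. Using the root lattice in place of $\mathbb Z^n$ keeps the central character fixed.

**Lemma 4.** *Suppose the segments are small, $\pi$ is as above, and $F$ is a finite-dimensional algebraic representation. If $\xi$ is the infinitesimal character of a constituent of $\pi\otimes F$, then $|\xi|\ge|\lambda|$, with equality only for $\xi\in\mathfrak S_n\lambda$.*

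*Proof.* We may take $\xi\in\Lambda$ with $\Theta(\xi)\ne0$. By skewness, the entries within each block of $\xi$ are distinct. A small segment of length $m$ is the unique $m$-element subset of its class with least sum of squares. ∎

**Proposition 5.** *For nested $\mathbf S$, at most $|\Delta|$ irreducible modules of type $(a,b)$ are annihilated by $J_{\mathbf S}$.*

*Proof.* The $K$-orbits on the full flag variety are indexed by clans $\gamma$. A clan consists of $j$ disjoint pairs of positions, $p-j$ positions marked $+$, and $q-j$ marked $-$.

Stabilizers are connected. An orbit carries an irreducible equivariant connection at parameter $\xi$, necessarily unique, exactly when
$$\xi_i\in a\ \text{ at each }+,\qquad \xi_i\in b\ \text{ at each }-,\qquad \xi_i+\xi_{i'}\in a+b\ \text{ at each pair}.\tag{1}$$
This is the integrality condition on a maximal torus of the stabilizer.

Let $\Theta_\gamma(\xi)$ be the Euler characteristic of the corresponding standard module. For a simple reflection $s$ we have the usual identities (see [HMSW]):

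- $\Theta_{s\gamma}(s\xi)=\Theta_\gamma(\xi)$ for a complex or real root;
- $\Theta_\gamma(s\xi)=-\Theta_\gamma(\xi)$ for a compact imaginary root;
- $\Theta_\gamma(\xi)+\Theta_{s\gamma}(s\xi)=\Theta_{\gamma'}(\xi)$ for a noncompact imaginary root, where $\gamma'$ pairs the two positions.

These are computations on $\mathbb P^1$-fibres and hold for every twist. The last says that a reducible principal series of the universal cover of $SU(1,1)$ has the character of a highest weight plus a lowest weight Verma module.

Let Coh be the span of the families $\Theta_\gamma$ on $\Lambda$. It contains the families of Lemma 3, since standard modules span the Grothendieck group. Filter it by the number $j$ of pairs. The group $W_\Lambda$ is transitive on the clans with $j$ pairs satisfying (1). By the identities, the $j$-th graded piece is a quotient of a representation induced from the stabilizer of a clan. The inducing character is the sign of the permutation of the marked positions.

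We compute the multiplicity of $\boxtimes[y^c]$ in the sum of these induced representations, class by class. Put $c^*=a+b-c$.

*Classes $c\notin\{a,b\}$.* If $c\ne c^*$, the two classes contribute $\bigoplus_\eta[\eta]\boxtimes[\eta]$. If $c=c^*$, the contribution is the permutation representation on perfect matchings, which is the sum of the $[\eta]$ with all parts even. Together these give multiplicity one if $\mathbf S$ is pairable, and zero otherwise.

*The core, $a\ne b$.* By Pieri's rule we count partitions $\eta$ with $y^a_h-\eta_h$ and $y^b_h-\eta_h$ in $\{0,1\}$ for all $h$. We also need $|y^a|-|y^b|=p-q$. Such $\eta$ exist only if $|y^a_h-y^b_h|\le1$ for all $h$. Where $y^a_h\ne y^b_h$, the part $\eta_h$ is forced. A maximal run of $M$ indices with a common value $y^a_h=y^b_h>0$ allows $M+1$ choices. In $\Delta$, likewise, odd rows have forced signs and $M$ even rows of equal length allow $M+1$ choices. So the count is $|\Delta|$.

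*The core, $a=b$* (as in [BV83]). We count the ways of removing two successive vertical strips from $y^a$, with sizes differing by $p-q$, so as to leave even rows. An odd row loses one box, in the first or the second strip. An even row loses zero or two boxes. Only the number of rows of each length making each choice matters. Reading the choices as signs gives $|\Delta|$. ∎

## 4. Classification when $\mathbf S$ is its own core

Assume in this section that $\mathbf S$ is nested and that every segment has class $a$ or $b$.

First suppose $a\ne b$ and $\Delta\ne\emptyset$, so that $|y^a_h-y^b_h|\le1$. Order the segments so that their classes alternate and each set $\{i:n_i\ge h\}$ is an interval. This can be done from the longest segments outwards, because an alternating word contains every shorter alternating word as a consecutive subword.

Give blocks of class $a$ the sign $+$ and blocks of class $b$ the sign $-$. Let $D$ be any signed diagram of shape $\mathcal O$. Along a row, the box signs and the signs of the assigned blocks both alternate. So they agree everywhere or nowhere. In the second case call the row *wrong*. Then $D\in\Delta$ exactly when no odd row is wrong.

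Let $w_i(D)$ be the number of wrong rows meeting block $i$. The vector $w(D)$ determines $F_D$, hence $D$. Define $w'(D)$ in the same way using the reversed order of the segments, keeping their labels. Reversal preserves the status of odd rows and switches that of even rows. So if $\epsilon_i$ is the number of even rows meeting block $i$, then componentwise
$$w(D)+w'(D)\ge\epsilon,\qquad\text{with equality exactly for }D\in\Delta.\tag{2}$$

Let $\mathbf S(t)$ be obtained by adding $t$ to all segments of class $a$.

**Lemma 6.** *For each $D\in\Delta$ there are coherent $\mathcal D_{\mathbf S(t)}$-modules $M_D(t)$, $t\in\mathbb R$, equivariant of type $(a+t,b)$, such that:*

1. *The characteristic cycle is independent of $t$ and contains $T^*_{F_D}X$ exactly once.*
2. *If it contains $T^*_{F_{D'}}X$, then $w(D')\le w(D)$.*
3. *The $K$-character of $\chi(M_D(t))$ is independent of $t$. The trace of any element of $U(\mathfrak g)^K$ on any $K$-isotypic component is polynomial in $t$.*

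*Proof.* **Construction.** Take $e\in\mathcal O_D$, with its Jordan basis and flag $x(0)$. Every wrong row has even length. In each such row replace $v_{2l-1}$ by
$$u_l=v_{2l-1}+tv_{2l}\quad\text{if }v_1\in V_-,\qquad u_l=v_{2l-1}-tv_{2l}\quad\text{if }v_1\in V_+ .$$
This gives flags $x(t)$, which for $t\neq0$ lie in a single $K$-orbit $Q$.

The stabilizer of $x(1)$ is connected. A maximal torus in it scales separately the planes $\langle v_{2l-1},v_{2l}\rangle$ of the wrong rows and the basis vectors of the other rows. Each plane occupies one block of each class, and each of the other vectors has the sign of its block. As in (1), $Q$ therefore carries a rank one equivariant connection for $\mathbf S(t)$ and $(a+t,b)$. The character of the stabilizer defining it is independent of $t$.

Treat $t$ as an indeterminate. Take the direct image of this connection to $X\setminus\partial Q$. Extend it to a coherent equivariant submodule $\mathcal M$ of its sheaf pushforward to $X$. Then $\mathcal M$ is supported on $\overline Q$ and is torsion free over $\mathbb C[t]$. Put $M_D(t_1)=\mathcal M/(t-t_1)\mathcal M$.

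**Proof of 1.** Filter the differential operators over $\mathbb C[t]$ by giving $t$ degree one. The associated graded ring is the ring of functions on the variety of triples $(E_\bullet,A,t)$ of the following kind: $A\in\mathfrak g$ preserves $E_\bullet$, and acts by $t$ on blocks of class $a$ and by $0$ on the others.

Let $\Pi$ be the projection onto $V_+$. For a $K$-stable good filtration, $\operatorname{gr}\mathcal M$ is supported on the subscheme
$$Y=\{A\in t\Pi+\mathfrak p\}.$$
For fixed $t$, the part of $Y$ over a $K$-orbit is empty or a torsor under its conormal bundle. So the fibres $Y_t$ have dimension at most $d$. The part $Y_Q$ over $Q$ is irreducible of dimension $d+1$, and $\operatorname{gr}\mathcal M$ has multiplicity one along it.

The symbol of $t-t_1$ is $t$. Hence, for every $t_1$, the characteristic cycle of $M_D(t_1)$ is the intersection of the $(d+1)$-dimensional cycle of $\operatorname{gr}\mathcal M$ with the divisor $t=0$.

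Put $A=e+t\Pi$. On a wrong row, with $v_0=0$, we have
$$Au_l=tu_l+v_{2l-2},\quad Av_{2l}=u_l\qquad(v_1\in V_-),$$
$$Au_l=v_{2l-2},\quad Av_{2l}=tv_{2l}+u_l\qquad(v_1\in V_+).$$
On the other rows $A$ is already triangular with the required diagonal. So $(x(t),e+t\Pi,t)\in Y_Q$ for $t\ne0$, and the point $(x(0),e,0)$ lies in $\overline{Y_Q}$.

Near this point $Y_0$ is the scheme $\mathcal O\cap\mathfrak p$. Its tangent space $[\mathfrak g,e]\cap\mathfrak p=[\mathfrak k,e]$ has dimension $d$, so the tangent space of $Y$ has dimension at most $d+1$. Therefore $Y$ is smooth there, coincides locally with $\overline{Y_Q}$, and meets $t=0$ transversally. This proves 1.

**Proof of 2.** Let $z_i$ be the number of planes occupying blocks $i$ and $i+1$, with $z_0=z_r=0$. Then $w_i(D)=z_{i-1}+z_i$. Let $P_i$ and $N_i$ be the total sizes of the blocks of class $a$ and of class $b$ among the first $i$.

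Suppose block $i$ has class $a$. On $Q$ we have
$$(\dim E_i\cap V_+,\ \dim E_i\cap V_-)=(P_i-z_i,\ N_i).$$
By semicontinuity, on a closed orbit $F_{D'}\subset\overline Q$ this pair is $(P_i-z_i',\,N_i+z_i')$ with $0\le z_i'\le z_i$. The symmetric statement holds for class $b$. Taking successive differences gives $w_i(D')=z'_{i-1}+z'_i\le w_i(D)$.

**Proof of 3.** On $Y$ the element $A-t\Pi\in\mathfrak p$ is nilpotent, since its square is $A(A-t)$. Coherent equivariant sheaves on the nilpotent cone of $\mathfrak p$ have finite $K$-multiplicities. So the $K$-isotypic components of $H^i(\operatorname{gr}\mathcal M)$, and hence of $H^i(X,\mathcal M)$, are finitely generated over $\mathbb C[t]$.

Now $\chi(M_D(t_1))$ is the alternating sum of their derived fibres at $t_1$. Computing with finite free resolutions gives constant dimensions and polynomial traces. ∎

**Proposition 7.** *Let $\mathbf S$ be nested and equal to its core, with $a,b$ arbitrary. The irreducible modules annihilated by $J_{\mathbf S}$ can be labelled $\sigma_D$, $D\in\Delta$, so that $\operatorname{AC}\sigma_D=[D]$. They are Hermitian, and they are unitary if $a=b$.*

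*Proof.* Suppose $a=b$, and order the segments as in (F2). Each $F_D$ carries an equivariant connection. Up to a real power of the determinant, the sections of its direct image form a weakly fair $A_{\mathfrak q}(\lambda)$. This module has cycle $[D]$ by (F3), so it is irreducible by (F1). It is unitary by (F5). Proposition 5 shows that there are no others.

Suppose $a\ne b$. By Proposition 5 we may assume $\Delta\neq\emptyset$. By Lemma 6 and (F3), some $H^i(X,M_D(0))$ has a constituent $\sigma_D$ whose cycle contains $D$. All components $D'$ of this cycle satisfy $w(D')\le w(D)$. So the $\sigma_D$ are distinct, and by Proposition 5 they are all the irreducible modules.

The reversed order gives a second complete list $\sigma'_D$, with the same properties for $w'$. Write $\sigma_D=\sigma'_{f(D)}$ for a permutation $f$ of $\Delta$. Then $w'(D)\le w'(f(D))$ for all $D$. Since $\Delta$ is finite, $f$ is the identity.

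Thus every component $D'$ of $\operatorname{AC}\sigma_D$ satisfies both $w(D')\le w(D)$ and $w'(D')\le w'(D)$. By (2), $D'=D$. So each $\operatorname{AC}\sigma_D$ is a positive multiple of $[D]$. This multiple divides the coefficient of $[D]$ in $\operatorname{AC}\chi(M_D(0))$, which is 1.

In both cases, the Hermitian dual of $\sigma_D$ has the same infinitesimal character and $K$-character. By (F4) and (F1) it is $\sigma_D$. ∎

## 5. Cohomological induction and signatures

Let $V=V_1\oplus V_2$ be an orthogonal decomposition compatible with $V_\pm$. Let $\mathfrak q=\mathfrak l+\mathfrak u$ now be the stabilizer of $V_1$, and put $s=\dim(\mathfrak u\cap\mathfrak k)$.

Let $\pi_i$ be an irreducible $\mathfrak{gl}(V_i)$-module of type $(a,b)$ annihilated by $J_{\mathbf S_i}$, where all segments are small. Let $\mathbf S=(\mathbf S_1,\mathbf S_2)$. Put
$$Z=(\pi_1\boxtimes\pi_2)\otimes\mathbb C_{-\rho(\mathfrak u)},\qquad N=U(\mathfrak g)\otimes_{\mathfrak q}Z,\qquad \pi_1\circ\pi_2=\Gamma^sN,$$
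where $\Gamma^i$ are the derived Zuckerman functors. This module has type $(a,b)$ and infinitesimal character $\lambda=(\lambda_1,\lambda_2)$.

For a Hermitian module, let sig denote the $K$-character of its positive part minus that of its negative part.

**Proposition 8.**

1. *$\Gamma^iN=0$ for $i\ne s$. Hence $\operatorname{ch}(\pi_1\circ\pi_2)=B(\operatorname{ch}\pi_1,\operatorname{ch}\pi_2)$, where $B$ is the bilinear operator of Blattner's formula.*
2. *All constituents of $\pi_1\circ\pi_2$ are annihilated by $J_{\mathbf S}$, and $\operatorname{AC}(\pi_1\circ\pi_2)=\operatorname{AC}\pi_1\circ\operatorname{AC}\pi_2$. Here $[D_1]\circ[D_2]=[D]$ if the block signatures of $F_D$ are those of $F_{D_1}$ followed by those of $F_{D_2}$. The product is $0$ if there is no such $D$.*
3. *If the $\pi_i$ are Hermitian, then $\pi_1\circ\pi_2$ has a nondegenerate invariant form with signature $B(\operatorname{sig}\pi_1,\operatorname{sig}\pi_2)$. In particular, $\circ$ preserves unitarity.*

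*Proof.* For $\tau\ge0$, define $N_\tau$ like $N$, with $\pi_1\otimes\det^{-\tau}$ in place of $\pi_1$. We first show that $N_\tau\cong S(\bar{\mathfrak u})\otimes Z$ is irreducible.

A nonzero proper submodule is graded, and its lowest degree $j$ is positive. Its part of degree $j$ is killed by $\mathfrak u$ and contains an irreducible $\mathfrak l$-module. Write the infinitesimal character of this module as $(\xi_1-\tau\mathbf 1,\xi_2)-\rho(\mathfrak u)$. The coordinate sum of $\xi_1$ is that of $\lambda_1$ minus $j$. Equality of Casimir eigenvalues gives
$$|\xi_1|^2+|\xi_2|^2+2\tau j=|\lambda_1|^2+|\lambda_2|^2 .$$
But Lemma 4 gives $|\xi_1|>|\lambda_1|$ and $|\xi_2|\ge|\lambda_2|$, a contradiction.

**1.** By irreducibility, $N$ is isomorphic to the corresponding produced module. The functors $\Gamma^i$ vanish on induced modules for $i<s$ and on produced modules for $i>s$ [KV, Chapter V].

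**2.** Let $P_K\subset K$ be the stabilizer of $V_1$. Pull $\operatorname{gr}\pi_1\boxtimes\operatorname{gr}\pi_2$ back from $\mathfrak l\cap\mathfrak p$ to $\mathfrak q\cap\mathfrak p$, and form the associated sheaf on $K\times_{P_K}(\mathfrak q\cap\mathfrak p)$. Blattner's formula computes the Euler characteristic of a line bundle twist of this sheaf. By (F4), the pushforward of that twist to $\mathfrak p$ is the class of $\operatorname{gr}(\pi_1\circ\pi_2)$.

The support of the sheaf has dimension $d$, so (F1) gives the first claim. For the second, replace each $\overline{\mathcal O_{D_i}}$ by its birational model, the conormal bundle of $F_{D_i}$. The corresponding component of the support becomes the conormal bundle of the closed orbit with concatenated block signatures. Its pushforward is as stated, by Section 2.

**3.** The Shapovalov form on $N_\tau$ is nondegenerate for all $\tau\ge0$. So its signature on each of the finite-dimensional $(L\cap K)$-isotypic spaces is constant.

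As $\tau\to\infty$, its leading term is the product form on $S(\bar{\mathfrak u})\otimes Z$ for which $\bar{\mathfrak u}\cap\mathfrak k$ is negative and $\bar{\mathfrak u}\cap\mathfrak p$ is positive. Let $\alpha$ and $\beta$ run over the roots of these two spaces respectively. Then
$$\operatorname{sig}N=\operatorname{sig}Z\cdot\prod_\alpha(1+e^\alpha)^{-1}\prod_\beta(1-e^\beta)^{-1}.$$

The multiplicity space of a $K$-type $F$ in $\Gamma^sN$ is the middle cohomology of the finite-dimensional complex
$$C^\bullet=\operatorname{Hom}_{L\cap K}\big(\textstyle\bigwedge^\bullet(\mathfrak k/\mathfrak l\cap\mathfrak k),\ N\otimes F^*\big).$$
Zuckerman duality gives a nondegenerate invariant form on $\Gamma^sN$, which on this space is the cup product pairing ([Wa], [KV, Chapter VI]).

Its signature equals that of $C^s$, because the coboundaries are isotropic and their orthogonal complement is the space of cocycles. The wedge pairing on $\bigwedge^s$ has signature character $\pm\prod_\alpha(e^\alpha-e^{-\alpha})$. So, up to a sign independent of $F$, the signature is the multiplicity of the trivial $(L\cap K)$-type in
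$$\operatorname{ch}F^*\cdot\operatorname{sig}Z\cdot\prod_\alpha(1-e^{-\alpha})\prod_\beta(1-e^\beta)^{-1}.$$
The same expression with $\operatorname{ch}Z$ in place of $\operatorname{sig}Z$ gives the Euler characteristic of $C^\bullet$, which is Blattner's formula up to the sign $(-1)^s$. Multiplying the form by $\pm1$ finishes the proof. ∎

We extend $\circ$ bilinearly to Grothendieck groups. It takes actual modules to actual modules.

### The building block on $U(m,m)$

Let $S(m,\nu)$ and $S(m,\nu')$ be small, with classes summing to $a+b$. The universal cover of $U(m,m)$ has a degenerate principal series $I(m,\nu,\nu')$ of type $(a,b)$, induced from a character of the Siegel parabolic, whose infinitesimal character is their concatenation. Its structure is known [Sa], and in our coordinates is as follows.

The $K$-types occur once. They are indexed by $x_1>\dots>x_m$ in the coset $a-\frac{m-1}2$. With $l_i=x_i-\frac m2-1+i$, their highest weights are
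$$(l_1,\dots,l_m;\ \nu+\nu'-l_m,\dots,\nu+\nu'-l_1).$$
The action of $\mathfrak p$ changes one $x_i$ by $\pm1$. The transitions $x_i\leftrightarrow x_i+1$ are both nonzero exactly when $(x_i-\nu)(x_i-\nu')\ne0$. The relative sign of an invariant form on the two $K$-types is then the sign of this product.

Since $|\nu-\nu'|<1$, there are three cases.

* **The classes are $a$ and $b$.** Let $x_0\in\{\nu,\nu'\}$ lie in $a-\frac{m-1}2$. There are $m+1$ constituents $I_0,\dots,I_m$, all unitary. The $K$-types of $I_j$ are those with $\#\{i:x_i\le x_0\}=j$.
* **The pair is outside the core and not wide.** Then $I$ is irreducible and unitary.
* **The pair is wide.** Then $I$ is irreducible and Hermitian. Let $x_0$ be the point of $a-\frac{m-1}2$ between $\nu$ and $\nu'$. Let $I_j$ be the constituents of $I(m,x_0,\nu+\nu'-x_0)$, which falls under the first case. Then
$$\operatorname{ch}I=\sum_j\operatorname{ch}I_j,\qquad \operatorname{sig}I=\sum_j(-1)^j\operatorname{ch}I_j.\tag{3}$$

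Let $C_j$ be the signed diagram with $m$ rows of length two, $j$ of them of sign $+$. On $I_j$, only $j$ coordinates can tend to $-\infty$ and only $m-j$ to $+\infty$. So on its associated variety the minors of size $j+1$ of $V_-\to V_+$ vanish, as do those of size $m-j+1$ of $V_+\to V_-$. By Proposition 7, $\operatorname{AC}I_j=[C_j]$.

The $K$-characters of all the modules $I(m,\nu,\nu')$ agree up to a twist. By (F4), $\operatorname{AC}I=\sum_j[C_j]$ in every case.

## 6. Unitarity of the cores

**Proposition 9.** *If the segments are small, all the modules $\sigma_D$ of Proposition 7 are unitary.*

*Proof.* We may assume $a\ne b$. We use induction on the number of segments.

Suppose a segment of class $a$ and one of class $b$ have the same length $m$. Delete the first two boxes from each of the first $m$ rows of $D$, and call the result $D_0$. It belongs to the set $\Delta$ of the remaining segments. If $j$ of these $m$ rows have sign $+$, then $I_j\circ\sigma_{D_0}$ has cycle $[D]$, so it equals $\sigma_D$. It is unitary by Proposition 8.

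Now suppose that no length occurs in both classes. Choose $t_0$ with $a+t_0=b$ and $|t_0|\le\frac12$. Let $t$ range over the closed interval between $0$ and $t_0$.

Each $\mathbf S(t)$ is nested. Only $t=t_0$ needs checking. Take two segments from different original classes, with lengths $m\ne m'$. At $t_0$, the distance between their centres lies in $\frac{|m-m'|}2+\mathbb Z$ and is less than $\frac32\le\frac{|m-m'|}2+1$. So it is at most $\frac{|m-m'|}2$, and one segment contains the other.

Proposition 7 therefore gives irreducible Hermitian modules $\sigma_D(t)$ with cycle $[D]$ on the whole interval, and $\sigma_D(t_0)$ is unitary.

The cycles of the $\chi(M_{D'}(t))$, $D'\in\Delta$, are independent of $t$. They are supported on $\Delta$ by Proposition 7, and form a unitriangular matrix by Lemma 6. Moreover AC is injective on the span of the irreducible modules annihilated by $J_{\mathbf S(t)}$, including at $t_0$. Hence
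$$\sigma_D(t)=\sum_{D'\in\Delta}c_{DD'}\,\chi(M_{D'}(t))$$
with integers $c_{DD'}$ independent of $t$. So Lemma 6(3) holds for $\sigma_D(t)$.

Fix $K$-types $\delta,\delta'$ of these modules, with projectors $P_\delta,P_{\delta'}$. Let $*$ be the anti-involution of $U(\mathfrak g)$ defined by $\mathfrak u(p,q)$. Define a Hermitian form on $U(\mathfrak g)$ by
$$h_t(u,v)=\operatorname{tr}\big(P_\delta\,v^*P_{\delta'}\,u\,P_\delta\ \big|\ \sigma_D(t)\big).$$
It is polynomial in $t$. Indeed, on the finitely many $K$-types involved, $P_{\delta'}$ is given by an element of $U(\mathfrak k)$ depending polynomially on $t$. Also, $\operatorname{tr}(P_\delta wP_\delta)$ depends only on the $K$-average of $w\in U(\mathfrak g)$.

By Jacobson density, $u\mapsto P_{\delta'}uP_\delta$ maps onto the space of all linear maps between the two isotypic components. The form $h_t$ is the pullback of the nondegenerate trace form on that space. So $h_t$ has constant finite rank, and by continuity it has constant signature.

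Finally, $h_t\ge0$ exactly when the invariant form of $\sigma_D(t)$ is definite, with the same sign, on both components. This holds at $t_0$ for all $\delta,\delta'$, hence also at $t=0$. ∎

## 7. Proof of Theorem 1

By Proposition 5 we may assume that $\mathbf S$ is pairable. For $D\in\Delta$, put $I^{(i)}=I(m_i,\nu_i,\nu_i')$ and
$$\pi(D)=I^{(1)}\circ\big(I^{(2)}\circ\cdots\circ(I^{(k)}\circ\sigma_D)\big).$$
We argue by induction on $k$, so the inner products may be assumed irreducible and Hermitian. The case $k=0$ is Propositions 7 and 9.

Let $\widetilde D$ be a signed diagram of shape $\mathcal O$. Let $j_m(\widetilde D)$ be the number of rows of sign $+$ among its first $m$ rows, for $m\in\{m_1,\dots,m_k\}$. Order the blocks with the pairs first.

The $i$-th pair of blocks of $F_{\widetilde D}$ has signatures $(j,m_i-j)$ and $(m_i-j,j)$, where $j=j_{m_i}(\widetilde D)$. These are the signatures of $F_{C_j}$. The core blocks have the signatures belonging to the truncation of $\widetilde D$ described in part 2 of the theorem. By Proposition 8(2),
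$$[C_{j_1}]\circ\cdots\circ[C_{j_k}]\circ[D]=[\widetilde D]\tag{4}$$
if $\widetilde D$ truncates to $D$ and $j_i=j_{m_i}(\widetilde D)$ for all $i$. The product is zero if there is no such $\widetilde D$. Summing over the $j_i$ gives the cycle in part 2.

These cycles are nonzero and multiplicity free, and they have disjoint supports for different $D$. Every constituent has a nonzero cycle. So the constituents of $\bigoplus_D\pi(D)$ are pairwise non-isomorphic, and there are at least $|\Delta|$ of them. By Proposition 5, each $\pi(D)$ is irreducible and the list is complete. This proves parts 1 and 2.

For each choice of indices $\mathbf j=(j_i)_{i\text{ wide}}$, let $\pi_{\mathbf j}$ be the product defining $\pi(D)$ with each wide $I^{(i)}$ replaced by $I^{(i)}_{j_i}$. It is the class of an actual module. By (3) and Propositions 8 and 9,
$$\operatorname{ch}\pi(D)=\sum_{\mathbf j}\operatorname{ch}\pi_{\mathbf j},\qquad \operatorname{sig}\pi(D)=\sum_{\mathbf j}(-1)^{\sum j_i}\operatorname{ch}\pi_{\mathbf j}.$$
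So $\pi(D)$ is unitary exactly when $\sum j_i$ has the same parity for all nonzero $\pi_{\mathbf j}$.

A term $\pi_{\mathbf j}$ is nonzero exactly when its cycle is nonzero. Let $\omega_m$ be the number of wide pairs of length $m$. By (4), unitarity is equivalent to
$$\sum_m\omega_m\,j_m(\widetilde D)\pmod 2\tag{5}$$
being constant over all $\widetilde D$ that truncate to $D$.

These $\widetilde D$ arise as follows. List the rows of $D$ by decreasing length, in any order among equal lengths. Append empty rows with arbitrary signs. Then lengthen row $h$ by $2\,\#\{i:m_i\ge h\}$, keeping its sign.

If $m$ is not active, $j_m$ does not depend on these choices. So (5) is constant when $\omega_m$ is even for all active $m$.

If $m$ is active, we can choose the listing so that rows $m$ and $m+1$ have opposite signs. Exchanging them changes $j_m$ by one and changes no other $j_{m'}$. So (5) is not constant when $\omega_m$ is odd. This proves part 3. ∎

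## 8. Proof of Theorem 2

We may take $G$ simply connected. Representations factoring through a linear group are unitary by [BMSZ]. The groups $SL_n(\mathbb C)$, $SL_m(\mathbb H)$ and $SU(n)$ are simply connected, and $\mathfrak{sl}_2(\mathbb R)=\mathfrak{su}(1,1)$. Two cases remain.

### The universal cover of $SU(p,q)$, $pq>0$

All centres of segments are zero, so no pair is wide. By Theorem 1 every module is unitary. Segments of odd length have class $0$, and those of even length have class $\frac12$.

Let $a\ne b$ and $\Delta\neq\emptyset$. If there is a pair, its two segments coincide, so $a+b=0$. Then $a,b\notin\{0,\frac12\}$ and the core is empty. This is case 2.

If there is no pair, both classes $a$ and $b$ occur, since $pq>0$. So $\{a,b\}=\{0,\frac12\}$. A diagram in $\Delta$ has $r_{2i}-r_{2i+1}$ rows of length $2i$, and only the signs of these even rows are free. This is case 1.

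### The double cover $G$ of $SL_n(\mathbb R)$, $n\geq3$

Fix a genuine central character. There is one for $n$ odd and there are two for $n$ even.

Let $\mathcal E_r$ be the preimage in $\mathrm{Spin}(r)$ of the diagonal sign matrices. Its centre is $\{\pm1\}$ for $r$ odd, and the preimage of $\{\pm1_r\}$ for $r$ even. Each genuine character of the centre belongs to a unique irreducible representation, of dimension $2^{\lfloor(r-1)/2\rfloor}$.

**Upper bound.** The Cartan subgroups of $G$ are the preimages $H$ of $S\big((\mathbb C^\times)^j\times(\mathbb R^\times)^{r}\big)$, where $2j+r=n$. For $r>0$ we have $H=H^0\mathcal E_r$, and the centre of $H$ is $H^0Z(G)$. So a genuine irreducible representation of $H$ is determined by its differential and its restriction to $Z(G)$. This also holds for $r=0$.

The circle in each $\mathbb C^\times$ lifts nontrivially. So the two corresponding coordinates of the infinitesimal character differ by an element of $\frac12+\mathbb Z$.

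Let $n_0=|y^0|$ and $n_1=|y^{1/2}|$. By the Langlands classification, the coherent families on $\lambda$ plus the root lattice are spanned by standard families attached to these Cartan subgroups. Filter them by $j$. By the Hecht–Schmid identity, changing the positive imaginary roots changes a standard family only by a sign, modulo families with smaller $j$.

For $r>0$ the real Weyl group contains the reflection in each imaginary root. So, up to sign, the graded piece has at most one standard family for each matching of $j$ integral positions with $j$ half-integral positions. For $r=0$ it has at most two.

Permutations of the matched pairs, and of the unmatched positions, are realized by conjugation in $G$. They fix these families, by the uniqueness just noted. So the $j$-th graded piece is a quotient of
$$\operatorname{Ind}_{\mathfrak S_j\times\mathfrak S_{n_0-j}\times\mathfrak S_{n_1-j}}^{\mathfrak S_{n_0}\times\mathfrak S_{n_1}}\mathbf 1,$$
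or of two copies of it if $2j=n$. Here $\mathfrak S_j$ is embedded diagonally.

Let $(\alpha_i)$ and $(\beta_i)$ be the odd and the even parts of $\check{\mathcal O}$, in decreasing order and padded with zeros. They are the transposes of $y^0$ and $y^{1/2}$. By Pieri's rule, the multiplicity of $[y^0]\boxtimes[y^{1/2}]$ in this induced representation counts the partitions $\eta$ of $j$ with
$$\alpha_i-\eta_i,\ \beta_i-\eta_i\in\{0,1\}\quad\text{for all }i.$$
Now $\alpha_i\ne\beta_i$ unless both vanish. So $\eta$ exists only if $|\alpha_i-\beta_i|\le1$ for all $i$. In that case $\eta_i=\min(\alpha_i,\beta_i)$ is unique and $2j<n$.

This condition is equivalent to the one in case 3, with $N_i=\alpha_i+\beta_i$. By Lemma 3 there is at most one representation when it holds, and none otherwise.

**Existence.** For odd $N$, let $T_N$ be the pseudospherical representation of the double cover of $SL_N(\mathbb R)$ with infinitesimal character $\rho/2$. It is unitary, has maximal annihilator, and contains the spin representation once [Hu, ABPTV, Lu]. For $N=1$ take the sign character of $\{\pm1\}$. The vector $\rho/2$ is the union of $S(\frac{N+1}2,0)$ and $S(\frac{N-1}2,0)$.

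Take the parabolic subgroup of $G$ with block sizes $N_1,\dots,N_r$. Its Langlands factor $M$ is the central product of the double covers of the $SL_{N_i}(\mathbb R)$ with a finite group $\mathcal E$, the preimage of the block scalar sign matrices of determinant one.

As the $N_i$ are odd, $\mathcal E$ has the same commutator form as $\mathcal E_r$, and $r\equiv n\pmod 2$. So it has a unique genuine irreducible representation $\varepsilon$ compatible with our central character.

Unitarily induce $T_{N_1}\boxtimes\dots\boxtimes T_{N_r}\boxtimes\varepsilon$, with the trivial character of the split component. The result is unitary, with infinitesimal character $\lambda$ and Gelfand–Kirillov dimension $d$. By (F1) its summands are special unipotent. By the upper bound they are all isomorphic.

Consider the spin or half-spin representation of $\mathrm{Spin}(n)$ with our central character. By comparing dimensions, its restriction to $M\cap\mathrm{Spin}(n)$ is the product of $\varepsilon$ and the spin representations of the $\mathrm{Spin}(N_i)$. By Frobenius reciprocity it occurs exactly once in the induced representation. The induced representation is therefore irreducible. ∎
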